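\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\init{\mathrm{in}}
\newcommand\one{\mathbf{1}}
\newcommand\dn{\partial_{\mathbf n}}
\newcommand\mm{\mathfrak m}
\newcommand\cN{\mathcal N}
\newcommand\cB{\mathcal B}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{Critical decay of the diffusion rates for absence of gelation in
coagulation-fragmentation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete coagulation-fragmentation-diffusion system on a bounded domain of $\R^d$ under the additive bound $a_{i,j}\le C(i+j)$. Bouton recently proved global regularity and mass conservation when $d\le2$ and the diffusion rates $d_i$ are bounded above and below. We determine, in every dimension, how far the lower bound can be relaxed. The critical rate is $(\log i)^{-3/4}$ for $d=1$, $(\log i)^{-1/2}$ for $d=2$, and $(\log\log i)^{-2/(d-2)}$ for $d\ge3$.

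With any smaller exponent, solutions are global, smooth, unique and mass conserving. With any larger exponent, we construct coefficients and smooth, rapidly decaying data for which gelation occurs.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
Let $\Omega\subset\R^d$ be a smooth bounded domain. The concentrations $c_i(t,x)$ of clusters of size $i\in\N^*$ that merge, break up and diffuse in $\Omega$ solve
\begin{equation}\label{eq:main}
\partial_tc_i-d_i\Delta c_i=Q_i^+-Q_i^-+F_i^+-F_i^-,\qquad
\dn c_i|_{\partial\Omega}=0,\qquad c_i(0)=c_{i,\init},
\end{equation}
where
\[
Q_i^+=\frac12\sum_{j<i}a_{i-j,j}c_{i-j}c_j,\quad Q_i^-=c_i\sum_ja_{i,j}c_j,\quad
F_i^+=\sum_{j>i}B_j\beta_{j,i}c_j,\quad F_i^-=B_ic_i .
\]
Set $\mathrm L(i):=\log(e+i)$ if $d\le2$, and $\mathrm L(i):=\log\log(e^e+i)$ if $d\ge3$. The coefficients are non-negative, and we assume:
\begin{itemize}
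\item[(A1)] \emph{Symmetry:} $a_{i,j}=a_{j,i}$.
\item[(A2)] \emph{Additive bound:} $a_{i,j}\le C_a(i+j)$.
\item[(A3)] \emph{Polynomial fragmentation rate:} $B_i\le C_Bi^m$ for some $m\in\N$.
\item[(A4)] \emph{Conservative fragmentation:} $B_1=0$ and $\sum_{j<i}j\beta_{i,j}=i$ for $i\ge2$.
\item[(A5)$_\gamma$] \emph{Possibly degenerate diffusion:} $\underline D\,\mathrm L(i)^{-\gamma}\le d_i\le\overline D$, with $\underline D>0$.
\end{itemize}
Tested against a sequence $(\phi_i)$, the right-hand side of \eqref{eq:main} formally gives
\begin{equation}\label{eq:weak}
\frac12\sum_{i,j}a_{i,j}c_ic_j(\phi_{i+j}-\phi_i-\phi_j)-\sum_iB_ic_i\Big(\phi_i-\sum_{j<i}\beta_{i,j}\phi_j\Big).
\end{equation}
With $\rho_k:=\sum_ii^kc_i$, the mass $\int_\Omega\rho_1$ is thus formally constant. Its loss in finite time is called \emph{gelation}.

In the homogeneous case (A2) prevents gelation \cite{BC90}. Bouton \cite{Bou26} extended this to \eqref{eq:main} for $d\le2$ and $\gamma=0$, and noted that his method does not allow $d_i\to0$. Since large clusters should diffuse slowly, one would like to know which lower bound on $d_i$ is really needed.

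\begin{defi}
Non-negative initial data are \emph{admissible} if $\sup_i\|i^kc_{i,\init}\|_{\mathcal C^l(\overline\Omega)}<\infty$ for all $k,l$, and if all time derivatives at $t=0$, computed from \eqref{eq:main}, satisfy the boundary condition. A \emph{weak solution} on $[0,T]$ is a family $0\le c_i\in\mathcal C([0,T];L^1(\Omega))$, with $Q_i^\pm,F_i^\pm$ integrable, which satisfies Duhamel's formula for \eqref{eq:main} and $\int_\Omega\rho_1(t)\le\int_\Omega\rho_{1,\init}$.
\end{defi}

\subsection{Main results}
The critical exponents are
\[
\gamma_1=\frac34,\qquad\gamma_2=\frac12,\qquad\gamma_d=\frac2{d-2}\quad(d\ge3).
\]

\begin{theo}\label{thm:reg}
Let $d\ge1$ and $0\le\gamma<\gamma_d$, or $d=1$ and $\gamma=\gamma_1$. Assume (A1)--(A4) and (A5)$_\gamma$. For admissible data, \eqref{eq:main} has a unique global weak solution. It satisfies
\[
\sup_i\|i^kc_i\|_{\mathcal C^l([0,T]\times\overline\Omega)}<\infty\qquad\text{for all }T>0,\ k,l\in\N,
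\]
and $\int_\Omega\rho_1(t)=\int_\Omega\rho_{1,\init}$ for all $t\ge0$.
\end{theo}

\begin{theo}\label{thm:gel}
Let $d\ge1$, $\gamma>\gamma_d$ and $\eps_0>0$. On any smooth bounded domain there are coefficients satisfying (A1)--(A4) and (A5)$_\gamma$, with $C_a=C_B=m=1$, and non-zero admissible data, with the following property. System \eqref{eq:main} has a unique global weak solution, each $c_i$ is smooth, and
\[
\int_\Omega\rho_1(1)\le\eps_0\int_\Omega\rho_{1,\init}.
\]
\end{theo}

\begin{rema}
We do not settle the endpoint $\gamma=\gamma_d$ for $d\ge2$. The coefficients of Theorem~\ref{thm:gel} are built for the purpose: they involve fragmentation, and $(d_i)$ is not monotone. The theorem shows optimality within the class (A1)--(A4). Smaller classes may have other thresholds.
\end{rema}

The exponents come from a linear estimate.

\begin{prop}\label{prop:lin}
Let $0<\delta\le\frac12$. Let $\mu,\nu,u,U$ belong to a parabolic H\"older space $\mathcal C^{1+\theta/2,2+\theta}([0,T]\times\overline\Omega)$, with $\delta\le\mu,\nu\le1$, $u,U\ge0$ and
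\[
\partial_tu=\Delta(\mu u),\qquad\partial_tU-\Delta(\nu U)\le uU,\qquad\dn(\mu u)=\dn(\nu U)=0 .
\]
Then $\int_\Omega U(t)\le e^\Lambda\int_\Omega U(0)$ for $t\le T$, where
\[
\Lambda=\begin{cases}C(1+T^{1/3}\delta^{-4/3})&\text{if }d=1,\\
C\delta^{-2}|\log\delta|^2&\text{if }d=2,\\
\exp\big(C\delta^{-(d-2)/2}|\log\delta|\big)&\text{if }d\ge3.\end{cases}
\]
Here $C$ depends only on $\Omega$ and on upper bounds for $T$ and $\|u(0)\|_\infty$. If $d=1$, the last norm can be replaced by $\|u(0)\|_1$.
\end{prop}

Roughly speaking, regularity holds when $e^\Lambda$, computed with the smallest diffusion rate among sizes up to $N$, is less than a power of $N$. For Theorem~\ref{thm:gel} we build reactions in which the amplification $e^\Lambda$ is nearly attained. A very small population of much larger clusters then absorbs the mass, and this repeats infinitely often in finite time.

\subsection{Comparison with the literature}
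The closest work is \cite{Bou26}. Its Theorem~1 is the case $d\le2$, $\gamma=0$ of Theorem~\ref{thm:reg}. Its Theorem~2 treats $d\le4$, $\gamma=0$, for strongly decaying $a_{i,j}$ and $B_i$. Weak solutions for sublinear kernels were constructed in \cite{LM02}, and duality estimates for such kernels were developed in \cite{CDF10a,BDF17}.

For pure coagulation, Hammond and Rezakhanlou \cite{HR07} prove mass conservation under (A2) when $(d_i)$ is non-increasing and bounded below. Their result for degenerate rates requires $a_{i,j}=o((i+j)(d_i+d_j))$. Other results with degenerate diffusion also ask for a smaller kernel \cite{CDF10b}, or for dominant fragmentation \cite{Shi26}.

We borrow several ideas. Lemma~\ref{lem:holder} is a version, with explicit exponent, of the H\"older estimate of Bouton, Desvillettes and Dietert \cite{BDD25}. The functional in \eqref{eq:inter} is of the type used in \cite{HR07}, and we combine it with Khasminskii's argument \cite{Kha59}. Uniqueness adapts \cite{BC90}. Blow-up caused by unequal diffusion rates goes back to Pierre and Schmitt \cite{PS97}. The logarithmic estimate of Lemma~\ref{lem:seeds} follows an idea of Donsker and Varadhan \cite{DV75}.

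\subsection{Plan of the paper and notations}
Section~\ref{sec:reg} proves Proposition~\ref{prop:lin} and Theorem~\ref{thm:reg}. Section~\ref{sec:gel} proves Theorem~\ref{thm:gel}, with two lemmas postponed to Appendix~\ref{app}.

We write $\Omega_T=[0,T]\times\Omega$, and $\iint_J$ for an integral over $J\times\Omega$. Let $P_s$ be the Neumann heat semigroup and $G_\sigma:=\int_0^\sigma P_s\dd s$. We use the Gaussian bounds \cite{GS11}
\begin{equation}\label{eq:gauss}
C_0^{-1}e^{-C_0|x-y|^2/s}\le\min(s,1)^{d/2}P_s(x,y)\le C_0e^{-|x-y|^2/(C_0s)},\qquad s>0,
\end{equation}
where $C_0=C_0(\Omega)\ge1$. With $b_0:=2C_0^2$, they give
\begin{equation}\label{eq:comp}
P_s(x,y)\le C(\sigma/s)^{d/2}P_{s'}(x,y)\qquad\text{for }s\le2\sigma\le2,\quad b_0\sigma\le s'\le2b_0\sigma .
\end{equation}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}
\subsection{A quantitative duality lemma}
Put $H(\delta):=\int_\delta^2s^{-d/2}\dd s$. It has order $1$, $|\log\delta|$ and $\delta^{1-d/2}$ for $d=1$, $d=2$ and $d\ge3$ respectively.

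\begin{lemm}\label{lem:holder}
Let $u$ be as in Proposition~\ref{prop:lin}. For $0\le\tau\le t$ and $\sigma>0$,
\begin{equation}\label{eq:transport}
G_\sigma u(t)\le\int_{\delta\tau}^{\sigma+\tau}P_su(t-\tau)\dd s .
\end{equation}
Moreover, with $\alpha=c/H(\delta)\le1$, where $c=c(\Omega)>0$,
\begin{equation}\label{eq:holder}
\|G_\sigma u(t)\|_\infty+\sigma\|P_\sigma u(t)\|_\infty\le C\|u(0)\|_\infty\,\sigma^\alpha,\qquad0<\sigma\le1 .
\end{equation}
\end{lemm}

\begin{proof}
The $\tau$-derivative of the right-hand side of \eqref{eq:transport} is
$P_{\sigma+\tau}((1-\mu)u)+P_{\delta\tau}((\mu-\delta)u)\ge0$. This proves \eqref{eq:transport}.

Normalize $\|u(0)\|_\infty=1$ and let $K(\sigma):=\sup_{t\le T}\|G_\sigma u(t)\|_\infty$. Taking $\tau=t$ gives $G_\sigma u(t)\le\sigma+t$. If $\sigma\le\min(t,1)$, then \eqref{eq:transport} and \eqref{eq:comp} give
\[
G_\sigma u(t)\le I:=\int_{\delta\sigma}^{2\sigma}P_su(t-\sigma)\dd s\le CH(\delta)\int_{b_0\sigma}^{2b_0\sigma}P_su(t-\sigma)\dd s .
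\]
The two integrals add up to at most $K(2b_0\sigma)$, so $I\le(2b_0)^{-\alpha}K(2b_0\sigma)$. Hence
$K(\sigma)\le\max\{2\sigma,(2b_0)^{-\alpha}K(2b_0\sigma)\}$ for $\sigma\le1$. By iteration, $K(\sigma)\le C\sigma^\alpha$ for $\sigma\le2b_0$. Finally, $\sigma P_\sigma u\le CK(2b_0\sigma)$ by \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $w\ge0$ denote any regular solution of $\partial_tw=\Delta(\nu w)$, $\dn(\nu w)=0$, started with unit mass at some time $s$. Call $J=[t_0,t_1]$ \emph{good} if $\iint_{[s,t_1]}uw\le\frac12$ for all such $w$ with $s\in J$.

On a good interval, the Neumann solution of $\partial_t\psi+\nu\Delta\psi=-u$, $\psi(t_1)=0$, satisfies $0\le\psi\le\frac12$ by duality. Therefore
\[
\frac{\dd}{\dd t}\int_\Omega U(1+2\psi)\le\int_\Omega uU(2\psi-1)\le0,
\]
and $\int_\Omega U$ at most doubles on $J$. It remains to cover $[0,T]$ by at most $\Lambda$ good intervals.

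Differentiating $\int_\Omega wG_\sigma u$, and using $\Delta G_\sigma=P_\sigma-\mathrm{Id}$ and $\mu,\nu\le1$, we get
\begin{equation}\label{eq:inter}
\iint_{[s,t]}(\mu+\nu)uw\le\int_\Omega w(s)G_\sigma u(s)+2\iint_{[s,t]}wP_\sigma u .
\end{equation}
The same holds for the pairs $(u,u)$ and $(w,w)$. By \eqref{eq:holder} and \eqref{eq:inter},
\begin{equation}\label{eq:short}
\iint_{[s,t]}uw\le\frac14\qquad\text{if }t-s\le\sigma_0:=(\delta/C)^{1/\alpha}.
\end{equation}
This settles the case $d\ge3$.

For $d\le2$, \eqref{eq:inter} for $(u,u)$ with $\sigma=1$ gives $\iint_{[0,T]}u^2\le C/\delta$. If $d=1$, this constant depends on $u$ only through its mass, because $G_1$ has a bounded kernel.

Let $d=2$. By \eqref{eq:transport}, $\|G_1w(s+\sigma_0)\|_\infty\le C|\log(\delta\sigma_0)|\le C|\log\delta|^2$. Then \eqref{eq:inter} gives $\iint_{[s+\sigma_0,T]}w^2\le C|\log\delta|^2/\delta$. By \eqref{eq:short} and the Cauchy--Schwarz inequality, $J$ is good if $\iint_Ju^2\le c\delta|\log\delta|^{-2}$. So $C\delta^{-2}|\log\delta|^2$ intervals suffice.

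Let $d=1$. With $\sigma=t-s$, \eqref{eq:inter} gives $\iint_{[s,t]}w^2\le C\sqrt{t-s}/\delta$. Cut $[0,T]$ into at most $2n$ intervals with $|J|\le T/n$ and $\iint_Ju^2\le C/(n\delta)$. They are good as soon as $T^{1/2}\delta^{-2}n^{-3/2}\le c$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:reg}}
Rescale time so that $\overline D=1$. We first consider the system restricted to $i\le K$, with kernel $a_{i,j}\one_{i+j\le K}$, and set $c_i=0$ for $i>K$. It has a non-negative local classical solution. The bounds below do not depend on $K$, and they also show that this solution is global.

We use $\beta_{j,i}\le j/i$, $\sum_i\beta_{j,i}\le j$, and, for $0<\tau\le1$,
\begin{equation}\label{eq:duh}
c_i(t)\le P_{d_it}c_{i,\init}+\one_{t>\tau}P_{d_i\tau}c_i(t-\tau)+\int_{(t-\tau)_+}^tP_{d_i(t-s)}(Q_i^++F_i^+)(s)\dd s .
\end{equation}
Supremum norms are taken over $\Omega_T$. Let $p:=m+3$ and fix an integer $k\ge p+(m+2)d/2+2d(p+1)$. Consider the property
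\[
\mathcal P(N):\qquad\|c_i\|_\infty\le i^{-p}\quad\text{for all }i>N .
\]
It holds for $N\ge K$, and we argue by downward induction. Assume $\mathcal P(N)$ and set
\[
X:=\max\Big(2,\max_{i\le N}i^{p+1}\|c_i\|_\infty\Big),\qquad\delta:=\frac12\min_{i\le N^k}d_i .
\]
We shall show that $X\le N$ whenever $N\ge N_0$, with $N_0$ independent of $K$. This implies $\mathcal P(N-1)$.

\medskip\noindent\emph{Step 1: an $L^1$ bound.}
Let $\phi_i:=i\min(i,N)^k$. Since $\phi_i/i$ is non-decreasing, fragmentation contributes a non-positive term to \eqref{eq:weak}. For $j\le i$ we have $\phi_{i+j}-\phi_i\le2^{k+1}\phi_ij/i$. So \eqref{eq:weak} is at most $C_1\rho_1\sum\phi_ic_i$, with $C_1=C_1(k,C_a)\ge1$.

Take $U=1+\sum\phi_ic_i$ and $\nu U=1+\sum d_i\phi_ic_i$. By $\mathcal P(N)$, $\sum_{i>N^k}\phi_ic_i\le1$. Hence $\nu U\ge1+2\delta(U-2)_+\ge\delta U$. In the same way $u=C_1(1+\rho_1)$ solves $\partial_tu=\Delta(\mu u)$ with $\delta\le\mu\le1$. Proposition~\ref{prop:lin} gives
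\[
\|c_i(t)\|_1\le Ce^\Lambda i^{-k-1},\qquad i\le N .
\]

\noindent\emph{Step 2: an $L^\infty$ bound.} We claim that
\begin{equation}\label{eq:logX}
\log X\le\Lambda+CH(\delta)|\log\delta| .
\end{equation}
We may assume $X\ge C_2\delta^{-d/2}e^\Lambda$, with $C_2$ large. Since $c_j\le Xj^{-p}$ for all $j$, we have $i^{p+1}(Q_i^++F_i^+)\le Ci^{m+2}X^2$. Apply \eqref{eq:duh} with $\tau=i^{-m-2}X^{-2}$, at the index $i$ where $X$ is attained. This gives
\[
X\le C+C\delta^{-d/2}e^\Lambda X^di^{-2d(p+1)} .
\]
It follows that $i^{p+1}\le X^{1/2}$. Thus $X\le R^2$, where $R:=\|\rho_0\|_\infty$.

The sizes $i>\min(N,X)$ contribute at most $C$ to $\rho_0$. Split the others into at most $C\log R$ blocks $2^l\le i<2^{l+1}$. On a block, $\sum c_i\le2^{-l}u$ and $\sum(Q_i^++F_i^+)\le C2^lR^2$. By \eqref{eq:comp}, $P_{d_is}\le C\delta^{-d/2}P_{b_0s}$ for $s\le1$. We sum \eqref{eq:duh} over the block with $\tau=2^{-l}R^{-1-\alpha/2}$ and use \eqref{eq:holder}:
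\[
\sum c_i\le C+C\delta^{-d/2}\big(2^{-l}\tau^{\alpha-1}+2^l\tau R^2\big)\le C\delta^{-d/2}R^{1-\alpha/2}.
\]
Hence $R^{\alpha/2}\le C\delta^{-d/2}\log R\le C\alpha^{-1}\delta^{-d/2}R^{\alpha/4}$, which proves \eqref{eq:logX}.

By (A5)$_\gamma$, $\delta\ge c\,\mathrm L(N)^{-\gamma}$. If $\gamma<\gamma_d$, the right-hand side of \eqref{eq:logX} is therefore $o(\log N)$. If $d=1$ and $\gamma=\frac34$, it is at most $(\frac12+o(1))\log N$ for $T\le T_0$, where $T_0$ depends on the data only through the mass. In both cases $X\le N$ for $N\ge N_0$. The induction yields $\|c_i\|_\infty\le N_0i^{-p}$ for all $i$.

\medskip\noindent\emph{Step 3: all moments.}
Now $\rho_1$ is bounded, so \eqref{eq:weak} and Gronwall's lemma bound every $\int_\Omega\rho_q$. Let $X_q:=\max_ii^q\|c_i\|_\infty$ for $q>p$. Then $i^q(Q_i^++F_i^+)\le C_qi^{m+1}X_q$. Taking $\tau=i^{-m-1}/(2C_q)$ in \eqref{eq:duh}, we find
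\[
X_q\le C+\tfrac12X_q+C\sup_{i,t}i^q(d_i\tau)^{-d/2}\|c_i(t)\|_1 .
\]
Since $1/d_i\le Ci$, every $X_q$ is bounded. So far the data entered only through the numbers $\sup_ii^q\|c_{i,\init}\|_\infty$. In the endpoint case we can therefore repeat the argument on successive intervals of length $T_0$.

\medskip\noindent\emph{Step 4: existence and smoothness.}
By the change of time $t\mapsto d_it$, the constants in the $L^q$ and Schauder estimates \cite[Chapter IV]{LSU68} for $\partial_t-d_i\Delta$ grow at most polynomially in $i$. The $L^q$ estimates make the $c_i$ decay faster than any power of $i$ in a H\"older space, uniformly in $K$. A subsequence thus converges to a mass conserving solution of \eqref{eq:main}.

H\"older spaces are algebras, so $Q^\pm$ and $F^\pm$ preserve rapid decay in each of them. Iterating the Schauder estimates on the limit, with the compatibility conditions, gives the stated bounds.

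\medskip\noindent\emph{Step 5: uniqueness.}
Let $c'$ be a weak solution with the same data, $e_i:=c_i-c_i'$ and $\chi_i:=\one_{e_i>0}$. Multiply Kato's inequality for $\int_\Omega(e_i)_+$ by $i$ and sum. The loss terms of $c'$ are summable because $\chi_ic_i'\le c_i$. The gain terms of $c'$ are then summable too, since the left-hand side is non-negative. So we may use \eqref{eq:weak} with $\phi_i=i\chi_i$.

Fragmentation contributes a non-positive term. The product $(c_ic_j-c_i'c_j')(\phi_{i+j}-\phi_i-\phi_j)$ is non-positive if $\chi_i=\chi_j$. If $\chi_i=1$ and $\chi_j=0$, its first factor lies in $[-c_i|e_j|,c_j|e_i|]$ and its second factor is $j$ or $-i$. Hence
\[
\int_\Omega\sum_ii(e_i)_+(t)\le C\|\rho_2\|_\infty\iint_{[0,t]}\sum_ii|e_i| .
\]
The mass of $c'$ does not exceed that of $c$, so $\int\sum i|e_i|\le2\int\sum i(e_i)_+$. Gronwall's lemma gives $c'=c$.\qed

\section{Proof of Theorem \ref{thm:gel}}\label{sec:gel}
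After a dilation, which multiplies all $d_i$ by one constant, we may assume $\Omega\subset(0,1)^d$.

The sizes are organized in \emph{levels} $k\ge k_0$, with $k_0$ large. Mass enters a level in clusters called \emph{food}. The food is absorbed by \emph{seeds}, which release the food of the next level. Food and seeds are slow when free and fast when bound to a \emph{sensor}. Sensors read time and position from the concentrations of \emph{ligands}, and this lets us prescribe effective diffusion coefficients. \emph{Spores} spread the seeds over $\Omega$.

Constants do not depend on $k$ or $k_0$, and we mostly omit the index $k$.

\subsection{Construction of the coefficients}
Set $\delta=2^{-k}$ and $\Gamma=k^2$. Let $E=\lceil\delta^{-1/\gamma}\rceil$ if $d\le2$, and $E=\lceil\exp(\delta^{-1/\gamma})\rceil$ if $d\ge3$. Define
\begin{gather*}
\eta=e^{-(\log E)^2},\qquad\kappa=e^{(\log E)^3},\qquad Z=2\lceil e^{(\log E)^4}\rceil,\qquad b=2^E,\\
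N=4b+b^{k^3},\qquad N'=N_{k+1},\qquad N''=2N'+4b,\qquad\ell=k\log N' .
\end{gather*}
In the list $E,1/\eta,\kappa,Z,b$, each number eventually exceeds any fixed power of the previous one. A quantity is \emph{moderate} if it is $O(E^C)$ for some $C$. It is \emph{negligible} if it is $O(E^{-C})$ for all $C$, and $\approx$ denotes equality up to a negligible error. A smooth function is moderate if it and each of its derivatives have moderate supremum norms. The numbers $1/\delta$, $\Gamma$ and $\ell\le Ck^4E_{k+1}$ are moderate.

\medskip\noindent\emph{Effective coefficients.}
Let $\omega$ be a moderate cutoff, equal to $0$ within distance $2\delta^{1/3}$ of $\partial\Omega$ and to $1$ beyond $3\delta^{1/3}$. Let $f$ be a moderate $1$-periodic function with
\[
-1\le f\le\frac1{4\delta},\qquad\int_0^1f=0,\qquad\int_0^1f^2\ge\frac c\delta .
\]
A \emph{profile} is a moderate function $n:\Omega_1\to[4,\frac1{4\delta}]$ equal to $4$ within distance $2\delta^{1/3}$ of $\partial\Omega$. We choose it later. Define $p(t,x),q(x)\in[\delta,\frac12]$ by
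\[
\frac{1+p}{\delta+p}=n_1:=n+\omega f(x_1/\eta),\qquad\frac{1+q}{\delta+q}=n_0:=4+\omega f(x_1/\eta).
\]
The effective diffusion coefficients of food and seeds will be $1/n_1$ and $1/n_0$. The peaks of $f$ are thin traps in which both gather.

Let $g=(g_0,\dots,g_d):=(e^{-t},P_{\delta t}x_1,\dots,P_{\delta t}x_d)$. Appendix~\ref{app} proves the following.

\begin{lemm}\label{lem:coord}
There are $\pi_p,\pi_q:[0,1]^{d+1}\to[0,1]$, with Lipschitz constants $O(E^C/\eta)$, such that $p=\pi_p\circ g$ and $q=\pi_q\circ g$ on $\Omega_1$.
\end{lemm}

\noindent\emph{Species.} Below, $0\le j\le d$ and $\xi\in\{0,\frac1Z,\dots,1\}^{d+1}$.
\begin{center}
\begin{tabular}{lll}
species&size&$d_i$\\\hline
ligands&$l_j=8b(Z+1)^j$&$\delta$\\
sensors&$s_\xi=2b+b^{2k}+Z\sum_j\xi_jl_j$&$\delta$\\
free food&$N$&$\delta$\\
bound food&$N+s_\xi$&$1$\\
free seeds&$i>N$, $i\equiv b\pmod{4b}$&$\delta$\\
bound seeds&$i>N$, $i\equiv3b\pmod{4b}$&$1$\\
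spores&$N''$&$1$\\
waste&$b$&$1$
\end{tabular}
\end{center}
These sizes are distinct. They are multiples of $b$ but not of $16b$, and $16b$ divides $b_{k+1}$, so the levels are disjoint. All other sizes have $d_i=1$ and do not react. Since $\delta\ge c\,\mathrm L(b)^{-\gamma}$, (A5)$_\gamma$ holds.

\medskip\noindent\emph{Reactions.} Up to symmetry, the non-zero coagulation coefficients are
\[
a_{s_\xi,l_j}=Z^2b^k\one_{\xi_j<1},\quad a_{N,s_\xi}=\kappa b^{k^2}\pi_p(\xi),\quad a_{i,s_\xi}=\kappa b^{k^2}\pi_q(\xi),\quad a_{i,N}=i,
\]
where $i$ is a free seed. The fragmentation channels are as follows, and any remaining mass becomes waste.
\begin{center}
\begin{tabular}{lll}
cluster&fragments&rate\\\hline
$l_0$&waste only&$1$\\
$s_\xi$&$s_\xi-l_j$&$Z^2\xi_j$\\
$N+s_\xi$&$N$&$\kappa$\\
bound seed $i$&$i-2b$&$\kappa$\\
free seed $i\ge4N'$&$i-N'$ and $N'$&$\Gamma i/N'$\\
free seed $i\ge4N'$&$i-N''$ and $N''$&$\delta i/N''$\\
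$N''$&$N'+b$ and $N'+3b$&$1$
\end{tabular}
\end{center}
We let $B_i$ be the total rate, and $\beta_{i,j}$ the mean number of fragments of size $j$. If $B_i=0$, any choice satisfying (A4) will do. Then $a_{i,j}\le i+j$, $B_i\le i$, and (A4) holds.

\medskip\noindent\emph{Initial data.} Let $\omega_Z\in\mathcal C_c^\infty(\Omega)$ be a standard cutoff, equal to $1$ beyond distance $1/Z$ from $\partial\Omega$. At $t=0$ we take
\[
c_{l_0}=b^{-k},\quad c_{l_j}=b^{-k}x_j\omega_Z\ \ (j\ge1),\quad c_{s_0}=b^{-k^2},\quad c_{N+b}=c_{N+3b}=c_{N''}=e^{-\ell},
\]
and $c_N=1/N$ in level $k_0$ only. All other data vanish. We have $l_j\le b^2$, $s_\xi\le2b^{2k}$ and $e^{-\ell}=(N')^{-k}$, and each datum is constant near $\partial\Omega$. So the data are admissible, and $1\le\rho_{1,\init}\le2$.

\medskip\noindent\emph{The solution.} No level acts on a lower one. Keep only the levels up to $K$, make all other sizes inert, and give them $d_i=1$. Theorem~\ref{thm:reg} with $\gamma=0$ applies to this $K$-th system. By uniqueness, its components in level $k$ do not depend on $K\ge k$. They define a global solution of \eqref{eq:main}. The mass in levels up to $K$ is non-increasing, hence so is the total mass.

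Conversely, take any weak solution. Its levels up to $K$, together with the clusters of size $N_{K+1}$ they emit (now left inert), solve the $K$-th system. There the fragmentation flux across a large size $i_0$ is at most $C_K\iint\sum_{i>i_0}ic_i$, which tends to $0$. So the mass inequality holds for the $K$-th system, and Theorem~\ref{thm:reg} gives uniqueness.

\subsection{Estimates within one level}
All computations take place in the $K$-th system for some $K\ge k$, where the sums are smooth. Set $v=Nc_N$, $\tilde v=N\sum_\xi c_{N+s_\xi}$, $Y=N''c_{N''}$, $S_\xi=b^{k^2}c_{s_\xi}$, and
\[
U=\sum_{\text{free seeds}}ic_i,\quad\tilde U=\sum_{\text{bound seeds}}(i-2b)c_i,\quad\hat p=\sum_\xi\pi_p(\xi)S_\xi,\quad\hat q=\sum_\xi\pi_q(\xi)S_\xi .
\]
Let $U_+$ be the part of $U$ with $i\ge4N'$, and let $\mathcal I\ge0$ be the inflow from level $k-1$. Then
\begin{gather}
\partial_tv-\delta\Delta v=\kappa(\tilde v-\hat pv)-Uv+\mathcal I,\qquad\partial_t\tilde v-\Delta\tilde v=\kappa(\hat pv-\tilde v),\label{eq:food}\\
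\begin{aligned}
\partial_tU-\delta\Delta U&\ge\kappa(\tilde U-\hat qU)+Uv-2\Gamma U_++Y/3,\\
\partial_t\tilde U-\Delta\tilde U&\ge\kappa(\hat qU-\tilde U)+Y/3,\qquad\partial_tY-\Delta Y=\delta U_+-Y .
\end{aligned}\label{eq:seeds}
\end{gather}
The next lemma is also proved in Appendix~\ref{app}.

\begin{lemm}\label{lem:signal}
We have $0\le\hat p,\hat q\le1$ and $\|\hat p-p\|_{L^2(\Omega_1)}+\|\hat q-q\|_{L^2(\Omega_1)}\le\kappa^{-2}$.
\end{lemm}

By comparison in \eqref{eq:seeds}, $Y\ge e^{-\ell-1}$ on $\Omega_1$, and then
\begin{equation}\label{eq:lower}
U,\tilde U\ge e^{-\ell-1}/(6\kappa)\ge e^{-2\ell}.
\end{equation}
Introduce
\[
\mm(t)=\int_\Omega(v+\tilde v),\qquad z=\delta v+\tilde v,\qquad W_t=\int_0^tz\dd s,\qquad\cB(t)=\iint_{[0,t]}U_+ .
\]
Mass that leaves a level never returns. So $\iint_{[0,1]}(\mathcal I+Uv)+\Gamma\cB(1)\le C$, and $\mm$ has total variation at most $C$ on $[0,1]$.

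The function $w=\int_0^t\sum d_iic_i$ satisfies $\partial_tw\le\rho_1=\Delta w+\rho_{1,\init}$, so $W_t\le w\le2$. Also $\|\Delta W_t\|_1\le C$ by \eqref{eq:food}. Using \eqref{eq:inter} for the pair $(1+\rho_1,1+\rho_1)$ as well, we obtain
\begin{equation}\label{eq:basic}
0\le W_t\le2,\qquad\|\nabla W_t\|_2\le C,\qquad\|v\|_{L^2(\Omega_1)}^2\le C/\delta .
\end{equation}

The number of seeds plus twice the number of spores grows only when a spore is emitted. Hence $\int_\Omega(U-U_++Y)(t)\le C(N'e^{-\ell}+\cB(t))$. Moreover $\frac{\dd}{\dd t}\int\tilde U\le\int(2\kappa U-\kappa\tilde U+Y)$. Therefore
\begin{equation}\label{eq:seedmass}
\iint_{[0,t]}(U+\tilde U+Y)\le C(\kappa^{-1}+\cB(t))\le Ck^{-2}.
\end{equation}
The mass of the level not counted in $v+\tilde v+U+\tilde U+Y$ is initially at most $1/b$. It grows only when a spore splits, and in total by at most $\iint Y$. So it is also $O(k^{-2})$.

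It follows that $\int_\Omega\rho_1(1)\le\sum_{k\ge k_0}\big(\int_0^1\mm_k+Ck^{-2}\big)$ for the full solution. Taking $k_0$ large, Theorem~\ref{thm:gel} reduces to the following.

\begin{prop}\label{prop:profile}
The profiles can be chosen so that $\int_0^1\mm\le C\delta^{\eps_1}$, with $\eps_1>0$ independent of $k$.
\end{prop}

We first remove the fast binding and the oscillations of $f$.

\begin{lemm}\label{lem:avg}
Let $J\subset[0,1]$ be an interval, and let $F,\partial_tF,\nabla F,\partial_t\nabla F$ have moderate supremum norms. Then $\iint_J(v+\tilde v)F\approx\iint_JnzF$. If also $F\ge0$ and $\omega=1$ on the support of $F$, then
\begin{equation}\label{eq:boost}
\iint_JzF\le C\delta\iint_Jn_0vF+\delta .
\end{equation}
\end{lemm}

\begin{proof}
The energy estimate for $\tilde v$ and \eqref{eq:basic} give $\|\nabla\tilde v\|_{L^2(\Omega_1)}^2\le C\kappa/\delta$. Let $\|F_1\|_{W^{1,\infty}}=O(E^C/\eta)$. Test the equation for $\tilde v$ against $F_1/\kappa$ and use Lemma~\ref{lem:signal}. This gives $\iint_J(pv-\tilde v)F_1\approx0$. Now
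\[
v-\frac z{\delta+p}=\frac{pv-\tilde v}{\delta+p},\qquad v+\tilde v-n_1z=(1-\delta)\frac{pv-\tilde v}{\delta+p},\qquad\frac1{\delta+p}\ge\frac{n_0}2 .
\]
So $\iint_J(v+\tilde v)F\approx\iint_Jn_1zF$. If $F\ge0$, we also get $\iint_Jn_0vF\ge\frac12\iint_Jn_0^2zF$ up to a negligible error.

Next, let $f_1$ be moderate and $1$-periodic with mean zero. Write $z=\partial_tW_t$, and integrate by parts in $t$ and then in $x_1$. By \eqref{eq:basic}, $\iint_JzFf_1(x_1/\eta)=O(\eta E^C)\approx0$. Apply this to $(\omega F,f)$ for the first claim. For the second, take $f_1=(4+f)^2-\int_0^1(4+f)^2$ and recall that $\int_0^1f^2\ge c/\delta$.
\end{proof}

Let $\phi\ge0$ be moderate, with $\dn\phi=0$. Testing the sum of the equations \eqref{eq:food} against $\phi$, we deduce
\begin{equation}\label{eq:test}
\iint_{[0,1]}z\,(n\partial_t\phi+\Delta\phi)\le\iint_{[0,1]}Uv\phi+C\|\phi(1)\|_\infty+\delta .
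\end{equation}

The next lemma says that $z$ cannot be large along a path which the seeds are able to follow. Otherwise they would outgrow the available mass.

\begin{lemm}\label{lem:seeds}
Let $J=[t_0,t_1]\subset[0,1]$ and $\lambda\ge\log\kappa$, and assume $U(t_0),\tilde U(t_0)\ge e^{-\lambda}$. Let $X(t)$ and $R(t)>0$ be Lipschitz, with $|X'|,|R'|,1/R$ moderate and $B(X,2R)\subset\{\omega=1\}$. Then
\[
\int_JR^{-d}\int_{B(X,R)}z\le C\delta\Big(\lambda+\int_J\big(|X'|^2+|R'|^2+R^{-2}\big)\Big).
\]
\end{lemm}

\begin{proof}
Put $\mathsf a=\delta/(\delta+q)$ and $\tilde{\mathsf a}=1-\mathsf a$. Define $L,\tilde L$ by $\delta U=\mathsf ae^L$ and $\tilde U=\tilde{\mathsf a}e^{\tilde L}$, and let
\[
y=\tilde L-L,\qquad\bar L=\mathsf aL+\tilde{\mathsf a}\tilde L,\qquad\Theta=\frac{L+q\tilde L}{\delta+q}=n_0\bar L+O(|y|/\delta).
\]
Both $L$ and $\tilde L$ lie between $\log(\delta\min(U,\tilde U))$ and $\log(2U+2\tilde U)$. By \eqref{eq:lower} and the mass bound, their $L^4(\Omega)$ norms are moderate, uniformly in time.

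Since $\tilde U/U=qe^y$, \eqref{eq:seeds} gives
\[
\partial_t\Theta\ge\mathsf a\frac{\Delta U}U+\tilde{\mathsf a}\frac{\Delta\tilde U}{\tilde U}+\frac{v-2\Gamma+\kappa\Sigma}{\delta+q},
\]
where $\Sigma=q(e^y-1)+\hat q(e^{-y}-1)\ge qy^2-|q-\hat q|(|y|+y^2)$. The first two terms equal
\[
\Delta\bar L+y\Delta\mathsf a+\mathsf a|\nabla L|^2+\tilde{\mathsf a}|\nabla\tilde L|^2\ \ge\ \Delta\bar L+y\Delta\mathsf a+|\nabla\bar L+y\nabla\mathsf a|^2 .
\]
As $q\ge\delta$ and $|\Delta\mathsf a|^2+|\nabla\mathsf a|^2\le\kappa/4$, we obtain
\begin{equation}\label{eq:log}
\partial_t\Theta\ge\Delta\bar L+\tfrac12|\nabla\bar L|^2+\tfrac\kappa4y^2+\tfrac12n_0v-2\Gamma n_0-1-\mathcal E .
\end{equation}
Here $\mathcal E=\kappa\delta^{-1}|q-\hat q|(|y|+y^2)$ is negligible in $L^1(\Omega_1)$, by Lemma~\ref{lem:signal}. Since $\dn\bar L=0$, we can integrate \eqref{eq:log} over $\Omega_1$. This shows that, in $L^2(\Omega_1)$, $\nabla\bar L$ is moderate and $y$ is negligible.

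Now multiply \eqref{eq:log} by $\theta=R^{-d}\theta_0((x-X)/R)^2$, where $\theta_0\in\mathcal C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. Since $f$ has mean zero, $\int_\Omega\theta n_0\le C$. The hypothesis gives $\int\theta\Theta(t_0)\ge-C\lambda$. Jensen's inequality and the mass bound give $\int\theta\Theta(t_1)\le C\log E\le C\lambda$.

An integration by parts in $x_1$ shows that $\iint_Jf(x_1/\eta)\bar L\,\partial_t\theta\approx0$. Moreover $\partial_t\theta=-\operatorname{div}(\theta V)$, with $V=X'+R'(x-X)/R$. Hence
\[
\iint_J\Theta\,\partial_t\theta\approx4\iint_J\bar L\,\partial_t\theta=4\iint_J\theta\,V\cdot\nabla\bar L .
\]
By Young's inequality and $\Gamma\le C\lambda$,
\[
\iint_J\theta n_0v\le C\lambda+C\iint_J\big(\theta|V|^2+|\nabla\theta|^2/\theta\big).
\]
We conclude by \eqref{eq:boost} with $F=\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:profile} for \texorpdfstring{$d\le2$}{d at most 2}}
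We store the food in small boxes where it is slow, and sweep each box with a narrow front where it is fast. Here $\gamma_d=1-d/4$. Set
\[
h=\delta^{\eps_1},\quad r=\delta^{1/(2\gamma)},\quad R=rh,\quad\cN=r^{-d/2},\quad L=\cN R\le h,\quad\mathcal T=8LR .
\]
We take $\eps_1\le\frac14$ so small that $1/\cN\le h$ and $\delta^{1-\gamma_d/\gamma}\le h^3$. Note that $\ell\le CR^{-2}$ and $\cN\delta\to0$.

Consider the cubes $\mathcal Q\subset\Omega$ of a grid of side $8h$. In each cube use centred coordinates, and let $\mathcal R=[-L,L]\times[-R,R]^{d-1}$. Thus $\cN|\mathcal R|=(2h)^d$.

Let $\chi_0(s)=e^{-1/(1-s^2)}\one_{|s|<1}$, so that $\chi_0''\ge-C\chi_0$. Put $\chi=\chi_0(x_1/L)\chi_0(x_2/R)$, omitting the second factor if $d=1$. Let $S$ be the sawtooth $\tau\mapsto\tau\bmod\mathcal T$, mollified at scale $R^2$. Then $0\le S\le\mathcal T$ and $|S'|+R^2|S''|\le C\cN$, and $S'=1$ beyond distance $R^2$ from $\mathcal T\Z$. Define
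\[
\phi=\chi(x)S(t-Rx_1),\qquad n=4+A\cN\chi_1(x)\chi_2(t-Rx_1),
\]
with $\phi=0$ and $n=4$ outside the cubes. The cutoff $\chi_1$ equals $1$ on $\mathcal R$ and is supported in $2\mathcal R$. The cutoff $\chi_2$ equals $0$ within distance $R^2$ of $\mathcal T\Z$, and $1$ beyond $2R^2$.

We have $\Delta\phi=S\Delta\chi-2RS'\partial_1\chi+R^2S''\chi$ and $S\Delta\chi\ge-C\cN\chi$. Also $n=4$ wherever $S'\ne1$. For a large constant $A$ it follows that
\begin{equation}\label{eq:sub}
n\partial_t\phi+\Delta\phi\ge\cN\chi-C\one_{\mathcal R}-C\cN\one_{\mathcal F},
\end{equation}
where $\mathcal F=\{(t,x):x\in\mathcal R,\ \dist(t-Rx_1,\mathcal T\Z)\le2R^2\}$ is the front.

Let $X$ move back and forth on the $x_1$-axis with speed $1/R$, with $X_1=(t-j\mathcal T)/R$ for $|t-j\mathcal T|\le2LR$, $j\in\Z$. Then $\mathcal F\subset\{|x-X(t)|<3R\}$. Lemma~\ref{lem:seeds} with $\lambda=2\ell$ gives $\int_{\mathcal F}z\le C\delta R^{d-2}$. There are at most $Ch^{-d}$ cubes. So \eqref{eq:basic}, \eqref{eq:test} and \eqref{eq:sub} give, with $W=W_1$,
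\[
\sum_{\mathcal Q}\cN\int_{\mathcal Q}W\chi\le C\big(\mathcal T+\delta+\cN^{-1}+\delta^{1-\gamma_d/\gamma}h^{-2}\big)\le Ch .
\]

Let $W_{\mathcal Q}$ be the mean of $W$ on $\mathcal Q$. We use Poincar\'e's inequality and the $W^{1,1}$ trace inequality, at points if $d=1$ and on horizontal lines if $d=2$:
\[
\int_{\mathcal Q}|W-W_{\mathcal Q}|+\cN\int_{2\mathcal R}|W-W_{\mathcal Q}|\le Ch\int_{\mathcal Q}|\nabla W| .
\]
Hence $\int_{\mathcal Q}(1+\cN\one_{2\mathcal R})W\le C\cN\int_{\mathcal Q}W\chi+Ch\int_{\mathcal Q}|\nabla W|$. The cubes cover $\Omega$ up to a set of measure $O(h)$. By \eqref{eq:basic} and Lemma~\ref{lem:avg},
$\int_0^1\mm\approx\iint_{[0,1]}nz\le Ch$.\qed

\subsection{Proof of Proposition \ref{prop:profile} for \texorpdfstring{$d\ge3$}{d at least 3}}
Now we focus the food on the points of a space-time Cantor set. Note that $\log E$ has order $\delta^{-1/\gamma}$. Let $h\ge\delta^{1/4}$ be a fixed positive power of $\delta$.

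\begin{lemm}\label{lem:cantor}
Fix $\varrho\in(0,d-2)$, $a\in(0,1)$ and $0<a'<a(d-2-\varrho)/2$. Put $\vartheta=2^{-d/\varrho}$ and $\eps=\delta^a$. Let $M$ be an integer with $k\le M\le C\min(\delta^{-a'},\log E)$, and let $J=[t_0,t_0+4h^2]\subset[0,1]$.

There are a profile $n$ and a moderate $\phi\ge0$ with $\dn\phi=0$, such that $n-4$ and $\phi$ vanish for $t\notin J$,
\begin{equation}\label{eq:sup}
\|\phi\|_\infty\le Ch^2\eps^{1-d/2}\vartheta^{-M(d-2-\varrho)},
\end{equation}
and the following holds. If the profile of the level equals $n$ on $J$, if $2^M\ge\log\kappa$, and if $U(t_0),\tilde U(t_0)\ge\exp(-2^M)$, then
\[
\iint_Jz\,(n\partial_t\phi+\Delta\phi)\ge ch^2\min_J\mm-C\delta^{1-a}.
\]
\end{lemm}

\begin{proof}
We write $t$ for $t-t_0$. Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\medskip\noindent\emph{Step 1: targets.}
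Take all $\bar x\in h\Z^d\cap\Omega$ at distance at least $C_*h$ from $\partial\Omega$, with $C_*$ large, and all digits $\iota^1,\dots,\iota^M\in\{0,1\}^d$. Each choice $j$ gives a \emph{target}
\[
x_j=\bar x+h\sum_{l=1}^M\vartheta^l\iota^l,\qquad t_j=h^2\Big(3+\sum_{l=1}^M\vartheta^{2l}\iota_1^l\Big),
\]
with weight $w=h^d2^{-dM}$. Since $\vartheta<\frac12$,
\begin{equation}\label{eq:sep}
|t_j-t_{j'}|\le C|x_j-x_{j'}|^2 .
\end{equation}
Let $r_0=h\vartheta^M$. A ball of radius $R\le h$ carries weight at least $ch^d(R/h)^\varrho$ if it is centred at a target. It carries weight at most $Ch^d(R/h)^\varrho$ if $R\ge r_0$. Summing over dyadic shells, we get for all $x$ and $r_0^2/2\le\sigma\le4h^2$
\begin{equation}\label{eq:shell}
\sum_jw\,(\sigma+|x-x_j|^2)^{-d/2}e^{-c|x-x_j|^2/h^2}\le C(h^2/\sigma)^{(d-\varrho)/2}.
\end{equation}
For $\sigma\le h^2$, \eqref{eq:gauss} bounds $wP_\sigma(x,x_j)$ by a multiple of the $j$-th term.

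\medskip\noindent\emph{Step 2: the test function.}
Let $r^2=\eps r_0^2/2$, $\alpha=1/M$ and $\varsigma(s)=\int_0^s\zeta(s'/r^2)\dd s'$. With $s=s_j:=t_j-t$, set
\[
\sigma_-=r^2+\eps\varsigma(s),\quad\sigma_+=r^2+\tfrac14\varsigma(s),\quad I_j=\int_{\sigma_-}^{\sigma_+}P_\sigma(x,x_j)\dd\sigma,\quad\psi_j=\sigma_+^{-\alpha}I_j,
\]
and $\psi=\sum_jw\psi_j$. Since $|\log r|\le CM$, the factor $\sigma_+^{-\alpha}$ has order one and $\psi$ is moderate.

By \eqref{eq:gauss}, $\psi\ge ch^2$ on $[0,2h^2]\times\Omega$. By \eqref{eq:shell}, $\sum_jwP_\sigma(x,x_j)$ is at most $C(h^2/\sigma)^{(d-\varrho)/2}$ for $r_0^2\le\sigma\le h^2$, and at most $C(h/r_0)^{d-\varrho}(r_0^2/\sigma)^{d/2}$ for $\sigma\le r_0^2$. Integrating over $r^2\le\sigma\le h^2$ shows that $\psi$ satisfies \eqref{eq:sup}.

Omitting the arguments $(x,x_j)$, we compute
\begin{align}
\partial_t\psi_j&=\varsigma'\sigma_+^{-\alpha}\Big(\frac{\alpha I_j}{4\sigma_+}+\eps P_{\sigma_-}-\frac14P_{\sigma_+}\Big),\label{eq:dt}\\
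4\partial_t\psi_j+\Delta\psi_j&\ge\sigma_+^{-\alpha}\Big(\varsigma'\frac{\alpha I_j}{\sigma_+}-P_{\sigma_-}\Big)\one_{s>0}.\label{eq:heat}
\end{align}
Let $\eps'=C_3\eps|\log\delta|$. The \emph{window} of $j$ is $\{0\le s\le r_0^2/2\}$, and its \emph{core} is $\{s>r_0^2/2,\ |x-x_j|^2\le\eps's\}$.

For $s>r_0^2/2$ we have $\varsigma'=1$, $\eps s\le\sigma_-\le2\eps s$ and $s/4\le\sigma_+\le s$. For such $s$ and large $C_3$, \eqref{eq:gauss} shows that the right-hand side of \eqref{eq:heat} is non-negative outside the core. Thus $4\partial_t\psi+\Delta\psi\ge-C\mathcal A-C\mathcal D$, where
\[
\mathcal A=\sum_jwP_{\sigma_-}\one_{\text{core of }j},\qquad\mathcal D=\sum_jw\,r^{-d}e^{-c|x-x_j|^2/r^2}\one_{\text{window of }j}.
\]

\noindent\emph{Step 3: the cores.}
We claim that $\partial_t\psi\ge1+c\eps\mathcal A$ wherever $\mathcal A>0$. Let $(t,x)$ lie in the core of $j'$, and write $s'=s_{j'}$.

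By \eqref{eq:sep}, the targets with $|x_j-x_{j'}|^2\le\eps's'$ have $s'/2\le s_j\le2s'$. For them, integrating over $\eps's'\le\sigma\le2\eps's'$ gives $I_j\ge c(\eps's')^{1-d/2}$. So the first terms of \eqref{eq:dt} have weighted sum at least
\[
c\,\alpha\,(\eps')^{-(d-2-\varrho)/2}\,(h^2/s')^{(d-\varrho)/2}.
\]
Every $j$ with $s_j>0$ satisfies $s'\le C(s_j+|x-x_j|^2)$, again by \eqref{eq:sep}, and $\sigma_+\ge s_j/4$. By \eqref{eq:shell} with $\sigma=s'$, the last terms of \eqref{eq:dt} have weighted sum at least $-C(h^2/s')^{(d-\varrho)/2}$. Our assumption on $M$ gives $\alpha(\eps')^{-(d-2-\varrho)/2}\to\infty$, and the claim follows.

Define
\[
n=4+\Big(\frac1{4\delta}-4\Big)\omega(x)\,\zeta(t/h^2)\,\zeta(\partial_t\psi),\qquad\phi=\zeta(t/h^2-1)\,\psi .
\]
Then $(n-4)\partial_t\psi\ge c(\eps/\delta)\mathcal A$ for $t\ge h^2$. Since $\eps/\delta\to\infty$,
\[
n\partial_t\phi+\Delta\phi\ge c\,n\,\zeta'(t/h^2-1)-C\mathcal D .
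\]
By Lemma~\ref{lem:avg}, it remains to prove $\iint_Jz\mathcal D\le C\delta/\eps$.

\medskip\noindent\emph{Step 4: the windows.}
Group the targets that have the same $\bar x$ and differ only in the first coordinates of their digits. Order the $2^M$ targets of a group by time. There are $2^{l-1}$ consecutive pairs whose digits first differ at position $l$. Such a pair is at distance $O(h\vartheta^l)$, and its windows are separated by a time between $\frac16h^2\vartheta^{2l}$ and $h^2\vartheta^{2l}$.

Let $X$ start at the first target, rest at each target during its window, and move linearly in between. Let $R^2=r^2+\dist(t,\text{windows of the group})$. Then
\[
\int_J\big(|X'|^2+|R'|^2+R^{-2}\big)\le\frac{2^M}\eps+C\sum_{l=0}^M2^l\big(M-l+|\log\eps|\big)\le\frac{C2^M}\eps .
\]
Apply Lemma~\ref{lem:seeds} with $\lambda=2^M$ to the path $X+y$, where $|y|\le2h$. Summing over the groups, we get
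\[
\sum_jw\int_{\text{window of }j}r^{-d}\int_{B(x_j+y,r)}z\le C\delta/\eps .
\]
Now sum over $y\in\frac rd\Z^d$, $|y|\le2h$, with weights $e^{-c'|y|^2/r^2}$. This controls the part of $\mathcal D$ where $|x-x_j|\le h$. The rest of $\mathcal D$ is at most $\delta$, since $h/r\ge2^M\ge1/\delta$.
\end{proof}

We use the lemma with two sets of parameters. The first brings the seeds from $e^{-\ell}$ to about $1/\kappa$. The second then lets them absorb the food.

Since $\gamma>2/(d-2)$, we can choose $a_1$ near $1$ and $\varrho_1$ near $0$ with $a_1(d-2-\varrho_1)/2>1/\gamma$. Set $h=\delta^{(1-a_1)/4}$ and $M_1=\lceil\log_2(2\ell)\rceil=O(\delta^{-1/\gamma})$. Next fix an integer $P>\max(1,3/\gamma)$ and set $M_2=Pk$. Choose $a_2\le a_1$ so small, and $\varrho_2$ so close to $d-2$, that the bound \eqref{eq:sup} is at most $h$.

Cut $[0,1]$ into slots of length $4h^2$, with $n=4$ on any remainder. On odd slots use the profile given by $(\varrho_1,a_1,M_1)$. On even slots use the one given by $(\varrho_2,a_2,M_2)$. This defines $n$. Let $t_*$ be the first time at which $\cB=1/\kappa$, or $t_*=1$ if there is none.

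\emph{Before $t_*$.} By \eqref{eq:lower}, Lemma~\ref{lem:cantor} applies to every odd slot. By \eqref{eq:seeds}, $\iint_{[0,t]}Uv\le\int_\Omega(U+\tilde U)(t)+2\Gamma\cB(t)$. If $t_*\ge\delta$, we average over $t\in[t_*-\delta,t_*]$ and use \eqref{eq:seedmass}:
\[
\iint_{[0,t_*-\delta]}Uv\le\frac{C\Gamma}{\delta\kappa}\approx0 .
\]

\emph{After $t_*$.} By \eqref{eq:seeds} and \eqref{eq:gauss}, $Y\ge c\delta e^{-C/\delta}/\kappa$ on $[t_*+\delta,1]$. By comparison, on $[t_*+2\delta,1]$,
\[
U,\tilde U\ge c\delta e^{-C/\delta}\kappa^{-2}\ge\exp(-\delta^{-P})=\exp(-2^{M_2}).
\]
So Lemma~\ref{lem:cantor} applies to the even slots in that interval.

Select the odd slots in $[0,t_*-\delta]$ and the even slots in $[t_*+2\delta,1]$. Let $\phi$ be the sum of their test functions. It is moderate on the former and at most $h$ on the latter, so $\iint Uv\phi\le Ch$. Then \eqref{eq:test} gives
\[
\sum_{J\text{ selected}}h^2\min_J\mm\le Ch+Ch^{-2}\delta^{1-a_1}\le Ch .
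\]
Every time in $[0,1]$ is within $Ch^2$ of a selected slot, and $\mm$ has total variation at most $C$. Hence $\int_0^1\mm\le Ch$. This proves Proposition~\ref{prop:profile} and Theorem~\ref{thm:gel}.\qed

\appendix
\section{Estimates for the ligands and the sensors}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
By \eqref{eq:gauss}, $|P_sx-x|\le C\sqrt\delta$ for $s\le\delta$. Extended by zero to $s<0$, this difference solves the heat equation inside $\Omega$. Interior estimates show that the first derivatives of $P_{\delta t}x-x$ in $(t,x)$ are $O(\delta^{1/6})$ at distance at least $\delta^{1/3}$ from $\partial\Omega$.

Suppose that $x$ or $x'$ is at distance at least $2\delta^{1/3}$ from $\partial\Omega$. Then
\[
|t-t'|+|x-x'|\le C|g(t,x)-g(t',x')| .
\]
Indeed, $g_0$ controls $|t-t'|$. For $|x-x'|$, use the uniform bound if $|x-x'|\ge\delta^{1/3}$, and the derivative bound along the segment otherwise.

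If both points are closer to $\partial\Omega$, then $p$ takes the same value at both, and so does $q$. Thus $p$ and $q$ are Lipschitz functions of $g$, with constants $O(E^C/\eta)$. Extend them by McShane's theorem and truncate to $[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signal}]
Let $\bar S=\sum_\xi S_\xi$ and $H_j=b^kc_{l_j}$. Sensors are never created, and each is captured at a rate at most $\kappa b^{k^2}\rho_1/N\le\rho_1/Z$. So $0\le\bar S\le1$ and $\int_\Omega(1-\bar S)\le C/Z$. Ligands are never created, and each is captured at a rate at most $Z^2b^{k-k^2}\le1/Z$. So $0\le H_j\le g_j\le1$ and $\int_\Omega(g_j-H_j)\le C/Z$.

The coordinate $\xi_j$ of a sensor jumps by $1/Z$ at rate $Z^2H_j\one_{\xi_j<1}$, and by $-1/Z$ at rate $Z^2\xi_j$. The generator of these jumps, applied to $(\xi_j-g_j)^2$, is at most
\[
2Z(\xi_j-g_j)(H_j-\xi_j)+2\le-Z(\xi_j-g_j)^2+Z(H_j-g_j)^2+2 .
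\]
This holds also for $\xi_j=1$, because $g_j\le1$. Hence $V=\sum_\xi\int_\Omega S_\xi|\xi-g|^2$ satisfies
\[
V'\le-ZV+C+C\int_\Omega\big(|\partial_tg|+|\nabla g|^2\big).
\]
The energy estimate for the heat equation bounds the last term in $L^1(0,1)$. So $\int_0^1V\le C/Z$. Finally,
\[
|\hat p-p|\le1-\bar S+\operatorname{Lip}(\pi_p)\sum_\xi S_\xi|\xi-g|,
\]
whence $\|\hat p-p\|_{L^2(\Omega_1)}=O(E^C\eta^{-1}Z^{-1/2})=o(\kappa^{-2})$. The same holds for $\hat q$.
\end{proof}

\end{document}
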